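\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{frontmatter}

\title{Complex Replica Zeros of the Ising Spin Glass Approach the Real Axis\\ on Hypercubic and Hierarchical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of the moment $[Z^n]$ of short-range Ising spin glasses in the complex variable $y=\beta n$. Computations on small hierarchical lattices at zero temperature have suggested that these zeros approach the real axis. We prove that they do so for the Edwards--Anderson model on periodic hypercubic lattices in every dimension $d\ge2$. The result holds for $\pm J$, Gaussian and general symmetric couplings, at all sufficiently low temperatures including zero, and the approach takes place within $0\le n<1$. For the zero-temperature $\pm J$ model on hierarchical lattices we prove the approach for every number $q\ge2$ of branches. For $q=2$ the zeros avoid the origin, and their first limit point on the positive axis lies between $\frac12\log2$ and $\frac12\log3$. For large $q$ they converge to the origin, and the limiting cumulant generating function is not analytic there.
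\end{abstract}

\end{frontmatter}

\section{Introduction}

The free energy of a spin glass varies from sample to sample. Its distribution is encoded in the moments $[Z^n]$ of the partition function, where the brackets denote the disorder average. The replica method computes $N^{-1}\log[Z^n]$ at positive integers $n$ and continues the answer to $n=0$. In the Yang--Lee picture \cite{YL}, such a continuation is endangered when complex zeros of $[Z^n]$, the \emph{replica zeros} (RZs), close in on the real interval $0\le n\le1$ as the volume $N$ grows.

The RZs have been analysed for a random energy model by Ogure and Kabashima \cite{OK}, and for ladders and Cayley trees by Obuchi, Kabashima and Nishimori \cite{OKN}. Obuchi, Kabashima, Nishimori and Ohzeki \cite{OKNO} took a first step towards finite dimensions. They computed the RZs of the $\pm J$ model on hierarchical lattices with $q=2$ and $3$ branches, up to five and four levels respectively, in the limit $\beta\to\infty$ with $y=\beta n$ fixed. Their plots indicate an approach to the real axis. They left open the infinite-size limit and the behaviour of ordinary finite-dimensional lattices.

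Related work has followed two other lines. Fractional moments and large deviations of the ground-state energy are described by Parisi-type formulas in mean-field models \cite{Tal,CGKLM}, whereas for hierarchical and hypercubic lattices these deviations have been studied numerically \cite{ABM}. On hierarchical lattices there are also theorems about typical samples, which correspond to $y=0$: spin-glass order \cite{CE,Pei} and its absence \cite{OO}. We know of no earlier proof that the RZs approach the real axis on either kind of lattice.

We give such a proof for the Edwards--Anderson model in all dimensions $d\ge2$, at zero and at low positive temperature (Theorem~\ref{t:EA}), and for all the hierarchical lattices of \cite{OKNO} (Theorem~\ref{t:all}). For $q=2$ we identify the first real limit point (Theorem~\ref{t:two}). For large $q$ we prove analyticity breaking in the strict sense: the limiting function itself has a singularity (Theorem~\ref{t:large}).

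The mechanism is the following. At large $y$ the moment is dominated by almost unfrustrated samples, as in the Mattis phases of replicated models \cite{Sher}. We show that $\log[Z^n]$ then equals a volume term plus a nonzero constant, up to an exponentially small error. Without nearby zeros this formula would continue to $n=0$, where it is false. Constant terms of this kind are familiar from phase coexistence on tori \cite{BK}, and propagating estimates through zero-free regions is standard in the interpolation method \cite{Bar,Reg}. The main difficulty here is that a fractional moment is not the partition function of a finite-range model.

Section 2 contains the general criterion and the hypercubic lattices. Section 3 treats hierarchical lattices, and section 4 concludes.

\section{Formulation and results for hypercubic lattices}

\subsection{Basic formulation}

We consider $\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j$, $S_i=\pm1$, on a sequence of graphs labelled by $L$, with increasing volumes $N=N_L$. The couplings are independent copies of a symmetric random variable $J\not\equiv0$ such that $M(y)=[e^{yJ}]$ is finite for all real $y$. With $E_g$ the ground-state energy, put
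\begin{equation}
\Xi_L(y)=[Z^{y/\beta}]\quad(1\le\beta<\infty),\qquad \Xi_L(y)=[e^{-yE_g}]\quad(\beta=\infty).
\end{equation}
These functions are entire, $\Xi_L(0)=1$, and their zeros are the RZs. For real $y$ we write $\phi_L=N^{-1}\log\Xi_L$, and $\phi=\lim_L\phi_L$ where the limit exists. Our graphs have $O(N)$ sites and bonds, so $\phi_L$ is bounded on compact real sets, uniformly in $L$ and $\beta$. The letters $c,C$ denote positive constants, independent of $L$ and $\beta$, which may change from line to line.

We use two facts from complex analysis.

(A) Let $I$ be a fixed compact real interval and $\delta\le1$. If $\Xi_L$ has no zero within distance $2\delta$ of $I$, then $\phi_L$ extends holomorphically, and $|\phi_L|\le C$ within distance $\delta$ of $I$, with $C$ independent of $\delta$. Indeed $\operatorname{Re}\phi_L(y)\le\phi_L(\operatorname{Re}y)$, and the Borel--Carath\'eodory inequality applies on discs centred on $I$.

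(B) (Two-constants theorem.) Let $f$ be holomorphic with $|f|\le B$ in a disc, and let $|f|\le B\epsilon$, $\epsilon\le1$, on an interval inside it. Then $|f|\le B\epsilon^{\omega}$ on any compact subset of the disc, where $\omega>0$ depends only on the shape of the configuration.

\begin{lemma}\label{l:crit}
Let $y_0>0$, let $s$ be an affine function with $s(0)\ne0$, and let $\ell_L$ be increasing with $\log N_L=o(\sqrt{\ell_L})$. Suppose that
\begin{equation}\label{e:hyp}
|\phi_L(y)-\phi(y)-s(y)/N_L|\le Ce^{-\ell_L}\qquad(y_0\le y\le y_0+1).
\end{equation}
Then for all large $L$ and all $L'>L$, at least one of $\Xi_L,\Xi_{L'}$ has a zero within $C/\log\ell_L$ of $[0,y_0]$. In particular, the distance from $[0,y_0]$ to the zeros of $\Xi_L$ tends to zero.
\end{lemma}

\begin{proof}
Suppose that neither function vanishes within $2\delta$ of $[0,y_0]$. By (A),
\[
f=\phi_L-\phi_{L'}-(N_L^{-1}-N_{L'}^{-1})\,s
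\]
is holomorphic and bounded by a constant $B$ within $\delta$ of the segment. Enlarging $B$, we have $|f|\le Be^{-\ell_L}$ on $[y_0,y_0+\delta/2]$. By (B), $|f|\le Be^{-\omega\ell_L}$ for $|y-y_0|\le\delta/4$, with an absolute $\omega$.

Hadamard's three-circle theorem, with radii $\delta/4,\delta/2,\delta$, lets us move the centre of this small disc by $\delta/4$ at the price of halving the exponent. Hence
\[
|f(0)|\le B\exp\bigl(-\omega\,2^{-\lceil4y_0/\delta\rceil}\ell_L\bigr).
\]
For $\delta=C/\log\ell_L$ with $C$ large, this is at most $Be^{-\sqrt{\ell_L}}$. But $|f(0)|=|s(0)|(N_L^{-1}-N_{L'}^{-1})\ge|s(0)|/(2N_L^2)$, a contradiction for large $L$. The last assertion follows by applying the first to two members of any subsequence along which the distance stays bounded below.
\end{proof}

\subsection{Formulation for hypercubic lattices}

Let the graph be the torus $(\Z/L\Z)^d$ with $d\ge2$, $N=L^d$ and bond set $\cB$. Define $y_0>0$ by
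\begin{equation}\label{e:y0}
M(y_0)=(54d)^{10}.
\end{equation}
In this subsection $y_0\le y\le\beta<\infty$, so that $\kappa=1-y/\beta\in[0,1)$.

A \emph{cut} is the set of bonds with $S_i\ne S_j$ in some spin configuration. Writing $J(\Gamma)=\sum_{b\in\Gamma}J_b$, we have
\[
Z=2e^{\beta J(\cB)}Q^{\rm cut},\qquad Q^{\rm cut}=\sum_{\Gamma\ {\rm cut}}e^{-2\beta J(\Gamma)}.
\]
In $Z^n=\sum_Se^{-\beta\mathcal H(S)}Z^{n-1}$ all $2^N$ terms have the same average, by the gauge transformation \cite{Nish}. Therefore
\begin{equation}\label{e:gauge}
\Xi_L(y)=2^{N-\kappa}M(y)^{dN}\,\E_{\cB}\bigl[(Q^{\rm cut})^{-\kappa}\bigr].
\end{equation}
Here $\PP_\Lambda$, with expectation $\E_\Lambda$, is the product measure in which the law of $J_b$ is tilted by $e^{yJ_b}/M(y)$ for $b\in\Lambda$, and $J_b=+\infty$ for $b\notin\Lambda$. We shall show that the logarithm of the last factor in (\ref{e:gauge}) is proportional to $N$ up to an exponentially small error.

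Call two bonds adjacent if they share a plaquette. Each bond has at most $\Delta=6d$ neighbours. Let $\dist$ be the resulting distance and $B(g,r)=\{b:\dist(g,b)<r\}$. Thus $B(g,0)=\emptyset$ and $|B(g,r)|\le\Delta^r$.

Call a set of bonds \emph{closed} if it meets every plaquette in an even number of bonds. Cuts are closed. If $\Gamma,\Gamma'$ are closed and $X$ is a connected component of $\Gamma\cup\Gamma'$, then deleting or exchanging $\Gamma\cap X$ and $\Gamma'\cap X$ produces closed sets, because a plaquette meets at most one component. We first work with
\[
Q(J)=\sum_{\Gamma\ {\rm closed}}e^{-2\beta J(\Gamma)},\qquad F(\Lambda)=\log\E_\Lambda[Q^{-\kappa}].
\]
Order the bonds. Let $Q_{<g}$ and $Q_{\le g}$ be the sums restricted to sets of bonds $<g$ and $\le g$. Then $v_g=Q_{<g}/Q_{\le g}\in(0,1]$ and $Q^{-1}=\prod_gv_g$.

For a coupling configuration $\uJ$ and $s\ge1$ define
\begin{equation}
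\theta_{g,s}(\uJ)=\sum_{\gamma,\gamma'}e^{-\frac y2(\uJ(\gamma)+\uJ(\gamma'))},
\end{equation}
where the sum is over pairs of bond sets whose union is connected, contains $g$ and has $s$ elements. This function is decreasing in $\uJ$ and depends only on $B(g,s)$.

Let $J,J'$ be independent with laws $\PP_\Lambda,\PP_{\Lambda'}$, and let $\uJ=\min(J,J')$ bond by bond. For $k=1,2$, log-convexity of $M$ gives
\[
\E\,e^{-ky\uJ_b/2}\le2M(y/2)/M(y)\le2M(y)^{-1/2}.
\]
There are at most $(e\Delta)^s$ connected sets of size $s$ containing $g$, each the union of $3^s$ pairs. By (\ref{e:y0}),
\begin{equation}\label{e:theta}
\E\,[2\theta_{g,s}(\uJ)]\le\bigl(12e\Delta M(y)^{-1/2}\bigr)^s\le\lambda^{2s},\qquad\lambda=\frac1{32\Delta^2}.
\end{equation}

\begin{lemma}\label{l:loc}
If $K,K'\ge\uJ$ and $K=K'$ on $B(g,r)$, then
\[
v_g(K')\ge\Bigl(1-\sum_{s>r}\theta_{g,s}(\uJ)\Bigr)v_g(K).
\]
\end{lemma}

\begin{proof}
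We have
\[
\frac{v_g(K')}{v_g(K)}=\frac{Q_{\le g}(K)\,Q_{<g}(K')}{Q_{<g}(K)\,Q_{\le g}(K')}.
\]
The denominator is the normalization of a probability measure on pairs $(\Gamma,\Gamma')$ of closed sets. Let $X$ be the component of $g$ in $\Gamma\cup\Gamma'$, with $X=\emptyset$ if $g\notin\Gamma'$. When $X\subset B(g,r)$, exchange $\Gamma\cap X$ and $\Gamma'\cap X$. This map is injective, preserves the weight, and yields a term of the numerator. Hence the ratio is at least the probability that $X\subset B(g,r)$.

Otherwise $|X|>r$. By deletion, the probability that $(\Gamma\cap X,\Gamma'\cap X)=(\gamma,\gamma')$ is at most
\begin{equation}\label{e:peierls}
\min\{1,e^{-2\beta(K(\gamma)+K'(\gamma'))}\}\le e^{-\frac y2(\uJ(\gamma)+\uJ(\gamma'))},
\end{equation}
because $y/2\le2\beta$. Summing over $(\gamma,\gamma')$ proves the lemma.
\end{proof}

The next lemma is the central estimate. Its proof combines the two-copy exchange of disagreement percolation \cite{vdB} with auxiliary variables of Edwards--Sokal type \cite{ES}. It also uses Harris' inequality \cite{Har}: reweighting a product measure by a positive increasing function cannot raise the mean of a decreasing function. Both $Q^{-\kappa}$ and $(Q^{\rm cut})^{-\kappa}$ are increasing in the couplings.

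\begin{lemma}\label{l:dec}
For distinct bonds $a,b\notin\Lambda$,
\[
\bigl|F(\Lambda\cup\{a,b\})+F(\Lambda)-F(\Lambda\cup\{a\})-F(\Lambda\cup\{b\})\bigr|\le4^{1-\dist(a,b)}.
\]
\end{lemma}

\begin{proof}
For $A\subset\cB$ let $(J^A,J'^A)$ be the pair $(J,J')$ with its two entries exchanged on $A$. Put $w_{g,-1}=0$ and
\[
w_{g,r}(J,J')=\min_{A\cap B(g,r)=\emptyset}\bigl(v_g(J^A)\,v_g(J'^A)\bigr)^\kappa\qquad(r\ge0).
\]
This is nondecreasing in $r$ and equals $(v_g(J)v_g(J'))^\kappa$ for large $r$. It is invariant under exchange on any set disjoint from $B(g,r)$. It is also invariant under exchange on $\cB$, and hence on any set containing $B(g,r)$. Thus
\begin{equation}\label{e:ES}
Q(J)^{-\kappa}Q(J')^{-\kappa}=\sum_{\mathbf r}W_{\mathbf r},\qquad W_{\mathbf r}=\prod_g(w_{g,r_g}-w_{g,r_g-1})\ge0,
\end{equation}
where $\mathbf r=(r_g)$ runs over families of nonnegative integers.

Let $A(\mathbf r)$ be the smallest set that contains $b$ and contains every ball $B(g,r_g)$ that it meets. Exchange on $A(\mathbf r)$ preserves $W_{\mathbf r}$. If $a\notin A(\mathbf r)$, it carries $\PP_{\Lambda\cup\{a,b\}}\otimes\PP_\Lambda$ to $\PP_{\Lambda\cup\{a\}}\otimes\PP_{\Lambda\cup\{b\}}$. Integrating (\ref{e:ES}) against these two measures gives
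\begin{equation}\label{e:switch}
(1-p)\,e^{F(\Lambda\cup\{a,b\})+F(\Lambda)}=(1-p')\,e^{F(\Lambda\cup\{a\})+F(\Lambda\cup\{b\})}.
\end{equation}
Here $p,p'$ are the probabilities of $a\in A(\mathbf r)$ under the corresponding normalized joint laws of $(J,J',\mathbf r)$. The same argument bounds both.

Given $(J,J')$, the radii are independent, and $r_g\le r$ has probability $w_{g,r}/w_{g,\infty}$. All exchanged configurations are at least $\uJ=\min(J,J')$. By Lemma~\ref{l:loc} and $\kappa\le1$, the conditional probability of $r_g>r$ is therefore at most $\min\{1,2\sum_{s>r}\theta_{g,s}(\uJ)\}$. Replace the radii by conditionally independent ones with exactly these tails, which can only raise the probability of $a\in A(\mathbf r)$. A new radius equals $s\ge1$ with conditional probability at most $t_{g,s}=\min\{1,2\theta_{g,s}(\uJ)\}$.

If $a\in A(\mathbf r)$, take a shortest chain of balls $B(g_i,s_i)$, with $s_i=r_{g_i}\ge1$, such that the first contains $b$, the last contains $a$, and consecutive balls meet. The centres are distinct, nonconsecutive balls are disjoint, and $s=\sum_is_i\ge\dist(a,b)/2$.

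A prescribed chain of this kind occurs with probability at most the mean of $\prod_it_{g_i,s_i}$. This product is decreasing in $(J,J')$, so by Harris' inequality we may take its mean under the product measure. There the factors with odd $i$ are independent, and so are those with even $i$. The Cauchy--Schwarz inequality, $t^2\le t$ and (\ref{e:theta}) give the bound $\lambda^s$.

There are at most $(2\Delta^2)^s$ chains with a given $s$: choose the radii, and then alternately a centre and a point common to its ball and the next. Hence
\[
p,\,p'\le\sum_{s\ge\dist(a,b)/2}16^{-s}\le\tfrac{16}{15}\,4^{-\dist(a,b)},
\]
and (\ref{e:switch}) completes the proof.
\end{proof}

\begin{proposition}\label{p:main}
For real $y\ge y_0$ and $y\le\beta\le\infty$ the limit $\phi(y)$ exists, and for large $L$
\begin{equation}\label{e:main}
\bigl|\log\Xi_L(y)-N\phi(y)+(1-y/\beta)\log2\bigr|\le CN2^{-L/4}.
\end{equation}
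The constant and the lower bound on $L$ depend only on $d$.
\end{proposition}

\begin{proof}
Let $\beta<\infty$. Order the bonds uniformly at random, and let $\Lambda_b$ be the set of predecessors of $b$. Since $F(\emptyset)=0$,
\[
F(\cB)=\sum_b\{F(\Lambda_b\cup\{b\})-F(\Lambda_b)\}.
\]
Remove from $\Lambda_b$, one at a time, the bonds outside $B(b,r)$. By Lemma~\ref{l:dec} and the polynomial growth of balls, the term of $b$ changes by at most $C2^{-r}$. For $L\ge4r$ the ball and its plaquettes are the same as in $\Z^d$. The average of the truncated term over the order is then a number $f_r$ independent of $b$ and $L$. So $|F(\cB)/(dN)-f_r|\le C2^{-r}$ whenever $L\ge4r$. It follows that $f_r$ converges to some $f$, and that
\begin{equation}\label{e:ext}
|F(\cB)-dNf|\le CN2^{-L/4}.
\end{equation}

We next return from $Q$ to $Q^{\rm cut}$. The plaquettes and $d$ straight loops around the torus generate all cycles. A closed set that is not a cut thus has a component that meets a straight loop an odd number of times. This component also meets all $L^{d-1}$ parallel loops, so it has at least $L$ bonds. The deletion bound (\ref{e:peierls}) gives
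\[
1\ge(Q^{\rm cut}/Q)^\kappa\ge Q^{\rm cut}/Q\ge1-\sum_g\sum_{s\ge L}\theta_{g,s}(J).
\]
Average under $\PP_\cB$ reweighted by $(Q^{\rm cut})^{-\kappa}$. By Harris' inequality and (\ref{e:theta}), the ratio $\E_\cB[Q^{-\kappa}]/\E_\cB[(Q^{\rm cut})^{-\kappa}]$ lies in $[1-CN2^{-L},1]$. Together with (\ref{e:gauge}) and (\ref{e:ext}), this proves (\ref{e:main}).

For $\beta=\infty$, divide (\ref{e:main}) by $N$ and subtract the estimates for two sizes to eliminate $\phi$. Let $\beta\to\infty$ at fixed sizes, by dominated convergence. The resulting inequality shows that $\phi_L$ converges. Sending the larger size to infinity gives (\ref{e:main}).
\end{proof}

\subsection{Results for hypercubic lattices}

\begin{theorem}\label{t:EA}
Let $d\ge2$, let $y_0$ be given by (\ref{e:y0}), and let $y_0+1\le\beta\le\infty$. There is a constant $C$, depending only on $d$ and the law of $J$, such that for all $L'>L\ge C$ at least one of $\Xi_L,\Xi_{L'}$ has a zero within $C/\log L$ of $[0,y_0]$. In particular,
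\[
\dist\bigl(\{y\in\mathbb C:\Xi_L(y)=0\},\,[0,y_0]\bigr)\longrightarrow0\qquad(L\to\infty).
\]
At positive temperature, the zeros of $[Z^n]$ therefore approach the interval $0\le n\le y_0/\beta<1$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:main} is hypothesis (\ref{e:hyp}) with $s(y)=-(1-y/\beta)\log2$ and $\ell_L=(L/4)\log2$, uniformly in $\beta$. Apply Lemma~\ref{l:crit}.
\end{proof}

The condition $d\ge2$ is needed. For the $\pm J$ ring at zero temperature, $\Xi_L=e^{Ny}(1+e^{-2y})/2$, and the zeros stay at distance $\pi/2$ from the real axis.

The value of $y_0$ cannot in general be improved by more than an additive constant. Let $J=0$ with probability $1-p$ and $J=\pm1$ otherwise, with $p$ small, so that $y_0=\log(1/p)+O(1)$. Decompose a sample into its clusters $X$ of nonzero bonds. Up to a nonvanishing factor, $\Xi_L$ is a hard-core gas of clusters with activities $|z(X)|\le(pe^{|y|}/(1-p))^{|X|}$. By \cite{KP}, such a gas has a nonzero partition function if $\sum_{X'\text{ touching }X}|z(X')|e^{|X'|}\le|X|$ for all $X$. This holds for $|y|\le\log(1/p)-C$, with $C$ depending only on $d$. For these diluted models the RZs thus reach the real axis within a bounded distance of $\log(1/p)$, and avoid the origin.

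\section{Formulation and results for hierarchical lattices}

\subsection{Formulation for hierarchical lattices}

We now take $J=\pm1$ and $\beta=\infty$, as in \cite{OKNO}. The lattice of level $0$ is one bond. The lattice of level $L+1$ has $q\ge2$ branches between two edge spins, and each branch consists of two lattices of level $L$ in series. We let $N=(2q)^L$ be the number of bonds.

Minimizing over everything but the edge spins $S,S'$ leaves an energy $-U_L-J_LSS'$. The ground-state energy is $E_L=-U_L-|J_L|$. Label the two halves of branch $i$ by $(i,1)$ and $(i,2)$, and put $\hat J_i=\operatorname{sgn}(J^{i,1}J^{i,2})\min(|J^{i,1}|,|J^{i,2}|)$. The standard recursion \cite{OKNO,ABM} is
\begin{align}
J_{L+1}&=\sum_i\hat J_i,\qquad U_{L+1}=\sum_i\bigl(U^{i,1}+U^{i,2}+\max(|J^{i,1}|,|J^{i,2}|)\bigr),\label{e:recU}\\
E_{L+1}&=\sum_i(E^{i,1}+E^{i,2})+D,\qquad D=\sum_i|\hat J_i|-\Bigl|\sum_i\hat J_i\Bigr|.\label{e:recE}
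\end{align}

Let $\mu_L$ be the law of $J_L$ reweighted by $e^{-yE_L}/\Xi_L(y)$. It is symmetric, by a gauge transformation at one edge spin. Let $\langle\cdot\rangle_L$ be the average in which the $2q$ couplings $J^{i,j}$ are independent with law $\mu_L$. Then
\begin{equation}\label{e:rg}
\Xi_{L+1}=\Xi_L^{2q}\rho_L,\qquad\rho_L=\langle e^{-yD}\rangle_L,\qquad\mu_{L+1}(x)=\frac{\langle e^{-yD}\mathbf 1\{\sum_i\hat J_i=x\}\rangle_L}{\rho_L}.
\end{equation}
The $\hat J_i$ have independent fair signs, where we assign a random sign to a vanishing $\hat J_i$. Moreover $D\ge0$, with equality when all signs agree. Hence $2^{1-q}\le\rho_L\le1$ for $y\ge0$. So $\phi$ exists there, and
\begin{equation}\label{e:h}
h_L:=\log\Xi_L-N\phi=-\sum_{k\ge0}\frac{\log\rho_{L+k}}{(2q)^{k+1}}\in[0,h_*],\qquad h_*=\frac{q-1}{2q-1}\log2 .
\end{equation}

\subsection{Results}

We begin with the statement suggested by the plots of \cite{OKNO}.

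\begin{theorem}\label{t:all}
Let $q\ge2$ and $y_0>\frac q{q-1}\log2$. For all large $L$ and all $L'>L$, at least one of $\Xi_L,\Xi_{L'}$ has a zero within $C/L$ of $[0,y_0]$. In particular, the RZs approach $[0,y_0]$ as $L\to\infty$.
\end{theorem}

\begin{proof}
Let $y\ge y_0$ and $b_L=\langle e^{-y|\hat J_1|}\rangle_L$, so that $b_0=e^{-y}$. By (\ref{e:rg}), $\sum_x\mu_{L+1}(x)e^{-y|x|}=b_L^q/\rho_L$. Taking the minimum of two copies at most doubles this mean, so $b_{L+1}\le2^qb_L^q$. Therefore
\[
2^{q/(q-1)}b_L\le\bigl(2^{q/(q-1)}e^{-y_0}\bigr)^{q^L}.
\]
When the signs do not all agree, $D\ge2\min_i|\hat J_i|$. Thus $0\le\rho_L-2^{1-q}\le qb_L$, and $|h_L-h_*|\le Ce^{-cq^L}$ by (\ref{e:h}). Apply Lemma~\ref{l:crit} with $s=h_*$ and $\ell_L=cq^L$.
\end{proof}

For $q=2$, the two-dimensional lattice, we can say where the first approach occurs.

\begin{theorem}\label{t:two}
Let $q=2$, and let $y_c$ be the infimum of those $y\ge0$ for which $\mu_L(0)$ does not tend to $1$. Then
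\[
\tfrac12\log2\le y_c\le\tfrac12\log3 .
\]
Every point of $[0,y_c)$ has a complex neighbourhood in which no $\Xi_L$ vanishes and $\phi$ is analytic. The distance from $y_c$ to the zeros of $\Xi_L$ tends to zero.
\end{theorem}

\begin{proof}
\emph{The real flow.} For $L\ge1$ the coupling $J_L$ is even. Let $x_L=(1-\mu_L(0))/\mu_L(0)$, so that $x_1=e^{2y}$. The odds that $\hat J_i\ne0$ are $z=x_L^2/(1+2x_L)$. Two nonzero branches of opposite sign have $D\ge4$, and $D=0$ in every other case. With $t=e^{-4y}$, (\ref{e:rg}) gives
\begin{equation}\label{e:odds}
\frac{4z+z^2}{2+tz^2}\le x_{L+1}\le2z+\frac{1+t}2z^2 .
\end{equation}
The upper bound divided by $x_L$ is increasing in $x_L$, and it is less than $1$ exactly when $(1+t)x_L^3<2(1+2x_L)$. If this condition holds at one level, then $x_L\to0$.

The condition holds whenever $x_L\le3/2$. Hence the set of $y\ge0$ with $x_L\to0$ is relatively open, and $x_L>1$ for all $L$ outside this set, in particular at $y_c$. At $L=1$, where $t=x_1^{-2}$, the condition reads $(x_1-2)(x_1+1)^2<0$. So $y_c\ge\frac12\log2$.

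At $y=\frac12\log3$ we have $t=1/9$ and $x_1=3$. If $x_L\ge3$, then $z\ge9/7$, so $4z+\frac23z^2>6$, and (\ref{e:odds}) gives $x_{L+1}\ge3$. So $y_c\le\frac12\log3$.

\emph{No zeros near $y_1\in[0,y_c)$.} The relations (\ref{e:rg}) remain valid for complex $y$ as long as the denominators do not vanish. Choose $K$ with $x_K(y_1)\le1/10$, and then $\eta>0$ with $e^{\eta2^K}\le2$. Put
\[
u_L=\sum_{x\ne0}|\mu_L(x)|e^{\eta|x|}.
\]
Since $|J_K|\le2^K$, on a small disc about $y_1$ we have $u_K\le1/4$, $\operatorname{Re}y\ge-\eta$, and $\Xi_L\ne0$ for $L\le K$.

In the law of $\hat J_i$, the nonzero part has weighted norm at most $u_L^2$, and the mass at zero has modulus at most $1+u_L^2$. Also $|e^{-yD}|e^{\eta|\hat J_1+\hat J_2|}\le e^{\eta(|\hat J_1|+|\hat J_2|)}$. When $u_L\le1/4$, it follows that
\[
|\rho_L-1|\le2u_L^4,\qquad u_{L+1}\le\frac{2u_L^2(1+u_L^2)+u_L^4}{1-2u_L^4}\le3u_L^2 .
\]
Thus no $\Xi_L$ vanishes on the disc, $\phi_L$ converges uniformly on it, and $|h_L|\le Ce^{-c2^L}$ there.

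\emph{Zeros near $y_c$.} Suppose that some disc about $y_c$ is free of zeros along a subsequence. By (A) and Vitali's theorem, $\phi$ extends holomorphically to a smaller disc, on which $|h_L|\le C4^L$ along the subsequence. That disc contains a real interval to the left of $y_c$ on which $|h_L|\le Ce^{-c2^L}$. By (B), $h_L(y_c)\to0$ along the subsequence.

However, $x_L(y_c)>1$, so two nonzero branches of opposite sign have probability at least $1/32$. By (\ref{e:h}),
\[
h_L(y_c)\ge\tfrac14(1-\rho_L)\ge\tfrac1{128}(1-e^{-4y_c})>0 ,
\]
a contradiction.
\end{proof}

In \cite{OKNO} the zeros for $q=2$ were tentatively associated with a zero-temperature spin-glass transition. Theorem~\ref{t:two} shows that the first limit point belongs to exponentially rare samples, while $\phi$ is analytic at $y=0$. The picture is different when $q$ is large. Let $\sigma_L^2=[J_L^2]$ measure the stiffness of typical samples.

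\begin{theorem}\label{t:large}
For every $\alpha\in(2,3]$ there is $q_0$ such that the following hold for all $q\ge q_0$, with absolute constants $c,C$.
\begin{enumerate}
\item[(i)] For $L\ge1$ we have $\sigma_L\ge(c\sqrt q)^L$, and the zero of $\Xi_L$ nearest to the origin has modulus between $c/\sigma_L$ and $C/\sigma_L$.
\item[(ii)] There are no numbers $a_1,a_2$ such that $\phi(y)=a_1y+a_2y^2+O(y^\alpha)$ as $y\downarrow0$. In particular, $\phi$ is not analytic at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants in this proof are absolute, and $q$ is large. The normal distribution function $\Phi$ is entire of finite order and is not the exponential of a polynomial, so it has complex zeros. Fix $R\ge40$ such that it has a zero in $|u|<R$. For complex measures on $\Z$ we use the norms
\[
\|\xi\|_k=\sum_x|\xi(x)|e^{R|x|/\sigma_k},
\]
which are submultiplicative under convolution.

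\emph{Step 1: the laws at $y=0$.} Gaussian approximation in the number of branches goes back to \cite{CE}. For the present lattice-valued couplings we combine it with log-concavity. Let $p_k$ be the law of $J_k$, supported on $q^k+2\Z$, and let $\hat p_k$ be the law of $\hat J$ formed from two copies. Then $p_{k+1}=\hat p_k^{*q}$ and
\[
\hat p_k(x)=p_k(x)\,T(|x|),\qquad T(a)=p_k(|J|\ge a)+p_k(|J|>a).
\]
Suppose that $p_k$ is log-concave on its lattice. For $a>0$, $T(a)$ is the convolution of $p_k$ with a one-sided log-concave sequence $(\dots,4,4,2)$. At $a=0$ it is no larger than this convolution. Since $T$ is decreasing, $T(|x|)$ is log-concave. By induction all $p_k$, $\hat p_k$ and their convolution powers are symmetric and log-concave.

A law of this kind with maximum $m$ drops by half within distance $C/m$, so it is bounded by $Cme^{-cm|x|}$. If its variance is $\sigma^2$, then $m\le C/\sigma$. By Chebyshev's inequality $1/m\le C(1+\sigma)$, so the law has exponential tails on the scale $1+\sigma$.

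When $\sigma_k$ is large, the bound on $m$ gives $p_k(|J|\le c\sigma_k)\le1/2$, and so $\hat p_k$ has variance at least $c\sigma_k^2$. Starting from $\sigma_0=1$ and $\sigma_1=\sqrt q$, we get
\begin{equation}\label{e:growth}
c\sqrt q\,\sigma_k\le\sigma_{k+1}\le\sqrt q\,\sigma_k .
\end{equation}
Write $P_i=\hat p_k^{*i}$. The tail bound and symmetry give $\sum_x\hat p_k(x)e^{tx}\le e^{Ct^2\sigma_k^2}$ for $|t|\le c/\sigma_k$. For $1\le i\le q$ we conclude that
\begin{equation}\label{e:Pi}
\sum_xP_i(x)e^{2R|x|/\sigma_{k+1}}\le C,\qquad\max P_i\le\frac C{\sqrt i\,\sigma_k}.
\end{equation}
In particular, $\|p_k\|_k\le C$ for all $k$.

\emph{Step 2: smoothing.} Let $\xi$ be symmetric, of total mass zero, and supported on $q^k+2\Z$. We claim that
\begin{equation}\label{e:smooth}
\|\xi*P_i\|_{k+1}\le\frac C{i+1}\|\xi\|_k\qquad(0\le i\le q).
\end{equation}
This is clear for $i\le1$. Put $\nabla_a=\delta_a-\delta_{-a}$. Since $P_i$ is monotone on each half-line, summation by parts and (\ref{e:Pi}) give, for $i\ge1$,
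\[
\|\nabla_1*P_i\|_{k+1}\le C(\max P_i+\sigma_{k+1}^{-1})\le\frac C{\sqrt i\,\sigma_k}.
\]
For an integer $a\ge0$, $\nabla_a$ is a sum of $a$ translates of $\nabla_1$, each shifted by at most $a$. If $x_0\in\{0,1\}$ is the parity of $q^k$, then
\[
\xi=\tfrac12\sum_x\xi(x)\,\nabla_{(|x|+x_0)/2}*\nabla_{(|x|-x_0)/2}.
\]
For $i\ge2$, apply one difference to each factor of $P_i=P_{\lfloor i/2\rfloor}*P_{\lceil i/2\rceil}$. The left side of (\ref{e:smooth}) is then at most
\[
\frac C{i\sigma_k^2}\sum_x|\xi(x)|\,x^2e^{R|x|/\sigma_{k+1}}\le\frac Ci\|\xi\|_k .
\]

\emph{Step 3: complex $y$.} Let $w_k$ be the law of $J_k$ reweighted by $e^{yU_k}/[e^{yU_k}]$. We prove by induction that
\begin{equation}\label{e:ind}
[e^{yU_k}]\ne0,\qquad\|w_k-p_k\|_k\le q^{-1/3}|y|\sigma_k\qquad(|y|\le R/\sigma_k).
\end{equation}
This is trivial for $k=0$. Assume it for $k$.

Push the measure $e^{y\max(|x|,|x'|)}w_k(x)w_k(x')$ forward to $\hat J$, and write the result as $e^{\psi_k(y)}\nu_k$, where $\nu_k$ has total mass one. For $r\ge0$ we have $|e^{yr}-1|\le R^{-1}|y|\sigma_ke^{Rr/\sigma_k}$. So the pushed-forward measure differs from $\hat p_k$ by at most $C|y|\sigma_k$ in $\|\cdot\|_k$. For a small absolute $c_0$, it follows that on $|y|\le c_0/\sigma_k$ the function $\psi_k$ is holomorphic, and
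\begin{equation}\label{e:psi}
\psi_k(0)=0,\qquad|\psi_k|\le1,\qquad\|\nu_k-\hat p_k\|_k\le C|y|\sigma_k .
\end{equation}
By (\ref{e:recU}),
\begin{equation}\label{e:recw}
[e^{yU_{k+1}}]=[e^{yU_k}]^{2q}e^{q\psi_k},\qquad w_{k+1}=\nu_k^{*q}.
\end{equation}

Now let $|y|\le R/\sigma_{k+1}$. Then $\xi=\nu_k-\hat p_k$ has $\|\xi\|_k\le C/\sqrt q$. Apply (\ref{e:smooth}) to the identity
\[
\nu_k^{*j}-P_j=\sum_{i<j}\nu_k^{*(j-1-i)}*\xi*P_i .
\]
Since $\|\xi\|_k\log q$ is small, induction on $j\le q$ shows that $\|\nu_k^{*j}\|_{k+1}\le C$ and $\|\nu_k^{*j}-P_j\|_{k+1}\le C\|\xi\|_k\log q$. At $j=q$ this is at most $C|y|\sigma_k\log q\le q^{-1/3}|y|\sigma_{k+1}$, which proves (\ref{e:ind}) for $k+1$.

\emph{Step 4: the zeros.} For $y=u/\sigma_L$ and $|u|\le R$,
\[
\Xi_L(y)=[e^{yU_L}]\,\Psi_L(u),\qquad\Psi_L(u)=\sum_xw_L(x)e^{u|x|/\sigma_L}.
\]
By (\ref{e:ind}), replacing $w_L$ by $p_L$ changes $\Psi_L$ by $O(q^{-1/3})$. Apply the Berry--Esseen theorem to $p_L=\hat p_{L-1}^{*q}$, and use (\ref{e:Pi}) for uniform integrability. This gives
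\begin{equation}\label{e:Psi}
\Psi_L(u)\longrightarrow2e^{u^2/2}\Phi(u)\qquad(q\to\infty),
\end{equation}
uniformly in $|u|\le R$ and $L\ge1$. Rouch\'e's theorem and (\ref{e:growth}) prove (i).

\emph{Step 5: the singularity.} The functional
\[
\mathcal Df=f(2/\sigma_L)-0.19\,f(20/\sigma_L)+0.045\,f(40/\sigma_L)
\]
annihilates $y$ and $y^2$. By (\ref{e:h}) and (\ref{e:recw}), for $0\le y\le40/\sigma_L$,
\[
N\phi(y)=\tfrac12\sum_{k<L}(2q)^{L-k}\psi_k(y)+\log\Psi_L(y\sigma_L)-h_L(y).
\]
Cauchy's estimate and (\ref{e:psi}) give $|\mathcal D\psi_k|\le C(\sigma_k/\sigma_L)^3$. The sum therefore contributes at most $C\sum_{j\ge1}(2q)^j(c\sqrt q)^{-3j}=O(q^{-1/2})$ to $N\mathcal D\phi$.

For the other two terms we use (\ref{e:Psi}) and $0\le h_L<0.35$. The quantity $\log(2\Phi(u))-h_L$ exceeds $0.32$ at $u=2$, is below $0.70$ at $u=20$, and is positive at $u=40$. Since $0.32-0.19\times0.70>0.18$, for large $q$ we obtain
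\[
(2q)^L\,\mathcal D\phi\ge0.1\qquad\text{for all }L\ge1 .
\]
An expansion as in (ii) would make the left side $O\bigl((2q)^L(c\sqrt q)^{-\alpha L}\bigr)$. This tends to zero when $\alpha>2$ and $q$ is large, a contradiction.
\end{proof}

The threshold $\alpha=2$ is sharp. Reversing one bond changes $E_L$ by at most $2$, so the bounded-differences inequality gives $0\le\phi_L(y)-\phi_L'(0)y\le y^2/2$. Hence $\phi(y)=a_1y+O(y^2)$ for every $q$.

\section{Conclusion}

The approach of the RZs to the real axis, seen in \cite{OKNO} on two small hierarchical lattices, holds in the infinite-size limit for every branching number. It also holds for the Edwards--Anderson model in every dimension $d\ge2$ and persists at low positive temperature, where it occurs between the first moment and the replica limit. The hierarchical lattices show two different behaviours. For $q=2$ the origin is regular and the first limit point is strictly positive. For large $q$ the zeros reach the origin at a rate set by the stiffness, and the cumulant generating function is singular there.

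Some questions remain open. We have proved non-analyticity of the real function $\phi$ only for large $q$. For the hypercubic lattices and for small $q$, our theorems concern the zeros. We have not decided whether the origin is a limit point for $q=3$ or for the undiluted Edwards--Anderson model. Finally, none of our arguments uses or implies replica symmetry breaking: the large-$y$ regime that forces the zeros is an ordered phase of rare, weakly frustrated samples.

\begin{thebibliography}{99}
\bibitem{YL} C.~N. Yang, T.~D. Lee, Phys. Rev. 87 (1952) 404.
\bibitem{OK} K. Ogure, Y. Kabashima, Prog. Theor. Phys. 111 (2004) 661; arXiv:0812.4655.
\bibitem{OKN} T. Obuchi, Y. Kabashima, H. Nishimori, Complex replica zeros of $\pm J$ Ising spin glass at zero temperature, arXiv:0809.2635.
\bibitem{OKNO} T. Obuchi, Y. Kabashima, H. Nishimori, M. Ohzeki, Zero-temperature complex replica zeros of the $\pm J$ Ising spin glass on mean-field systems and beyond, arXiv:1004.3118.
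\bibitem{Tal} M. Talagrand, J. Stat. Phys. 126 (2007) 837.
\bibitem{CGKLM} H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine, J.-C. Mourrat, One-sided large deviations for the ground-state energy of spin glasses, arXiv:2603.06368.
\bibitem{ABM} A. Andreanov, F. Barbieri, O.~C. Martin, Large deviations in spin-glass ground-state energies, arXiv:cond-mat/0307709.
\bibitem{CE} P. Collet, J.-P. Eckmann, Commun. Math. Phys. 93 (1984) 379.
\bibitem{Pei} Y.~R. Pei, Positive-temperature spin-glass order on the three-dimensional Migdal--Kadanoff lattice, arXiv:2609.38220.
\bibitem{OO} M. Okuyama, M. Ohzeki (2026), as described in section 1.1 of \cite{Pei}.
\bibitem{Sher} D. Sherrington, J. Phys. A 13 (1980) 637.
\bibitem{BK} C. Borgs, R. Koteck\'y, J. Stat. Phys. 61 (1990) 79.
\bibitem{Bar} A. Barvinok, Combinatorics and Complexity of Partition Functions, Springer, 2016.
\bibitem{Reg} G. Regts, Absence of zeros implies strong spatial mixing, arXiv:2111.04809.
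\bibitem{Nish} H. Nishimori, Prog. Theor. Phys. 66 (1981) 1169.
\bibitem{vdB} J. van den Berg, Commun. Math. Phys. 152 (1993) 161.
\bibitem{ES} R.~G. Edwards, A.~D. Sokal, Phys. Rev. D 38 (1988) 2009.
\bibitem{Har} T.~E. Harris, Proc. Cambridge Philos. Soc. 56 (1960) 13.
\bibitem{KP} R. Koteck\'y, D. Preiss, Commun. Math. Phys. 103 (1986) 491.
\end{thebibliography}

\end{document}
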